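\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Vir}{\mathfrak{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Virasoro modules from Weyl modules]{A uniform proof of the Lu--Zhao theorems on Virasoro modules from Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Zhao attached a Virasoro module $A_b$ to each irreducible module $A$ over the algebra $\K=\C[t,t^{-1},\partial]$, where $\partial=t\frac{d}{dt}$, and each $b\in\C$. They found exactly when $A_b$ is irreducible and when two of these modules are isomorphic. Earlier proofs use a quadratic identity in the enveloping algebra for $b\notin\{0,1\}$, and separate arguments for $b=0$ and $b=1$. We prove both theorems in full from one observation, valid for every $b$: for each $x\in\K$, some element of the enveloping algebra acts on $A_b$ as $(1-b)x\partial+b\partial x$. By the density theorem, $x$ may be prescribed freely on finitely many independent vectors, and what remains is a few lines of linear algebra.
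\end{abstract}

\maketitle

\noindent{\em Keywords:} Virasoro algebra, Weyl algebra, irreducible module, density theorem

\vskip 5pt
\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66, 17B68

\section{Introduction}

Throughout, $\Z$, $\Z_+$, $\C$ and $\C^*$ stand for the integers, the nonnegative integers, the complex numbers and the nonzero complex numbers. Vector spaces are complex, and $U(\mathfrak g)$ is the enveloping algebra of a Lie algebra $\mathfrak g$.

The {\em Virasoro algebra} $\Vir$ has a basis consisting of a central element $c$ and elements $d_n$, $n\in\Z$, which satisfy
$$[d_m,d_n]=(n-m)d_{m+n}+\delta_{m,-n}\frac{m^3-m}{12}\,c.$$
Its irreducible weight modules with finite dimensional weight spaces were classified by Mathieu \cite{Mt}. Outside this class one has various constructions, among them the Whittaker modules of \cite{OW} and the induced modules of \cite{MZ,MW}.

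Another large family comes from differential operators. Let $\K=\C[t,t^{-1},\partial]$, where $\partial=t\frac{d}{dt}$. This associative algebra has the basis $\{t^n\partial^j: n\in\Z,\ j\in\Z_+\}$, and $\partial t^n=t^n(\partial+n)$. For a $\K$-module $A$ and $b\in\C$, the $\Vir$-module $A_b$ is the space $A$ with the action
\begin{equation}\label{action}
d_n\circ v=t^n(\partial+nb)v,\qquad c\circ v=0,\qquad n\in\Z,\ v\in A.
\end{equation}
For irreducible $A$, Lu and Zhao gave a criterion for the irreducibility of $A_b$ \cite[Theorem 9]{LZ} and a criterion for two such modules to be isomorphic \cite[Theorem 12]{LZ}. We quote theorem numbers from the arXiv versions of the papers cited.

The proof in \cite{LZ} has three branches. For $b\notin\{0,1\}$ it computes quadratic elements of $U(\Vir)$ that act as $b(b-1)t^k$. For $b=0$ it studies ideals of coefficients of the operators that kill a given vector. The case $b=1$ is then compared with the case $b=0$. Tan and Zhao \cite{TZ} extended the results to Witt algebras of any rank, and theirs is the simplest earlier proof that we know. They keep the quadratic identity and the three branches, but give short direct proofs of irreducibility for $b=0$ and $b=1$ \cite[Theorems 4 and 5]{TZ}. Their isomorphism theorem takes four more propositions, the last of which, comparing $b=0$ with $b=1$, concerns rank at least two. The density theorem has been applied to more general tensor modules by Liu, Lu and Zhao \cite{LLZ2}. There too, the generic case starts from a quadratic identity, and the exceptional modules are treated apart.

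Our aim is a single argument for all $b$, with no quadratic identity. It rests on rewriting \eqref{action} as
\begin{equation}\label{convex}
d_n\circ v=(1-b)\,t^n\partial v+b\,\partial t^nv.
\end{equation}
Multiplying $d_n$ on the right by powers of $d_0$, one can replace $t^n$ here by any $x\in\K$. For $b=0$ and $b=1$ this is, up to the order of the factors, the idea behind \cite[Theorems 4 and 5]{TZ}. What appears to be new is to use it for arbitrary $b$, choosing the vectors $xv$ and $x\partial v$ independently of each other. The exceptional values of $b$ then appear only in the conclusion. The same formula settles the isomorphism problem. The theorems themselves are due to Lu and Zhao, but no result of \cite{LZ} or \cite{TZ} is used in our proofs.

Sect.~2 contains two standard facts about $\K$-modules, with proofs. In Sect.~3 we prove the irreducibility criterion (Theorem \ref{irr}) and the isomorphism criterion (Theorem \ref{iso}). Sect.~4, which is not needed for these proofs, treats two examples and compares the modules $A_b$ with induced modules.

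\section{Two facts on modules over the associative algebra $\K$}

The first fact is the Jacobson density theorem \cite[Chapter XVII, \S3]{La}, combined with Dixmier's form of Schur's lemma. It holds for any algebra of countable dimension. We recall the usual proof.

\begin{lemma}\label{density}
Let $A$ be an irreducible $\K$-module, $F\subset A$ a finite set and $\xi:A\to A$ a linear map. Then some $x\in\K$ agrees with $\xi$ on $F$. If $G$ is a finite subset of an irreducible $\K$-module $B\not\cong A$, we may require in addition that $xG=0$.
\end{lemma}

\begin{proof}
The division algebra $\End_\K(A)$ has countable dimension, since evaluation at a nonzero vector embeds it in $A$. A nonscalar element would generate a field of rational functions, whose dimension is uncountable. Hence $\End_\K(A)=\C$.

Let $m\in A^F\oplus B^G$ be the vector that lists the elements of $F$ and $G$ (take $G=\emptyset$ for the first assertion). This module is completely reducible, so it has a $\K$-linear projection $\pi$ onto $\K m$. The map $\pi$ preserves $A^F$ and $B^G$, and on $A^F$ it is a matrix with entries in $\C$. So it commutes with the map $\tilde\xi$ that acts as $\xi$ on each copy of $A$ and as $0$ on $B^G$. Thus $\tilde\xi m=\tilde\xi\pi m=\pi\tilde\xi m\in\K m$.
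\end{proof}

The {\em natural module} over $\K$ is $\C[t,t^{-1}]$, on which $t$ acts by multiplication and $\partial(t^n)=nt^n$.

\begin{lemma}\label{eigen}
Let $A$ be an irreducible $\K$-module. Then $\partial$ is not a scalar on $A$. If $\partial$ is not injective on $A$, then $A$ is isomorphic to the natural module.
\end{lemma}

\begin{proof}
If $\partial v=\lambda v$ with $v\ne0$, then $t^nv$ is an eigenvector of $\partial$ with eigenvalue $\lambda+n$. This proves the first assertion. For $\lambda=0$ it shows that $t^n\mapsto t^nv$ embeds the natural module in $A$, which proves the second.
\end{proof}

We shall also use that a linear operator is a scalar if every nonzero vector is an eigenvector for it.

\section{Irreducibility and isomorphisms over the Virasoro algebra}

In this section $A$ and $B$ are irreducible $\K$-modules and $b,b_1\in\C$. Note that $d_0$ acts as $\partial$ on every $A_b$. Define a linear map
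$$\K\to U(\Vir),\quad x\mapsto\hat x,\qquad\text{by}\qquad t^n\partial^j\mapsto d_nd_0^{\,j}.$$
It does not depend on $A$ or on $b$.

\begin{lemma}\label{key}
For all $x\in\K$ and $v\in A_b$,
\begin{equation}\label{hat}
\hat x\circ v=(1-b)\,x\partial v+b\,\partial xv.
\end{equation}
\end{lemma}

\begin{proof}
For $x=t^n\partial^j$ this is \eqref{convex} applied to the vector $\partial^jv$. Both sides are linear in $x$.
\end{proof}

\begin{lemma}\label{sub}
Let $N$ be a nonzero proper submodule of $A_b$. Then either $b=1$ and $\partial A\subseteq N$, or $b=0$ and $\partial N=0$.
\end{lemma}

\begin{proof}
Suppose that $v$ and $\partial v$ are linearly independent for some $v\in N$. By Lemma \ref{density}, the pair $(x\partial v,xv)$ runs over all of $A\times A$ as $x$ runs over $\K$. So \eqref{hat} gives
$$(1-b)A+b\,\partial A\subseteq N.$$
As $N\ne A$, we get $b=1$ and $\partial A\subseteq N$.

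Otherwise $\partial$ acts on $N$ as a scalar $\lambda$. For $0\ne v\in N$ we have $d_n\circ v=(\lambda+nb)t^nv\in N$. Applying $\partial-\lambda$ gives $n(\lambda+nb)t^nv=0$, and the choices $n=\pm1$ yield $\lambda=b=0$.
\end{proof}

The first criterion follows at once.

\begin{theorem}[{\cite[Theorem 9]{LZ}}]\label{irr}
Let $A$ be an irreducible $\K$-module and $b\in\C$. The $\Vir$-module $A_b$ is irreducible in precisely the following cases:
\begin{enumerate}[$(i)$]
\item $b\notin\{0,1\}$;
\item $b=1$ and $\partial A=A$;
\item $b=0$ and $A$ is not isomorphic to the natural module.
\end{enumerate}
\end{theorem}

\begin{proof}
In these cases Lemmas \ref{sub} and \ref{eigen} rule out a nonzero proper submodule. In the remaining cases there is one: it is $\partial A$ when $b=1$, by \eqref{convex} and Lemma \ref{eigen}, and it is the line of constants when $b=0$ and $A=\C[t,t^{-1}]$.
\end{proof}

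\noindent{\bf Remark.} For Theorem \ref{irr} even Lemma \ref{density} can be avoided. Let $N$ be a proper submodule and $0\ne v\in N$. If $b=1$, then \eqref{hat} gives $\partial A=\partial\K v\subseteq N$. If $b\ne1$, let $L\subset\K$ be the annihilator of $v$. By \eqref{hat} the $\K$-submodule $L\partial v$ lies in $N$, so it is zero. Hence $L$ is stable under $\ad\partial$, whose eigenspaces are the $t^n\C[\partial]$. As $t$ is invertible, $L=\K g(\partial)$ for a polynomial $g$, and $\deg g=1$ because $L$ is a maximal left ideal. So every nonzero $v\in N$ is an eigenvector of $\partial$, and the second paragraph of the proof of Lemma \ref{sub} applies.

\medskip

We turn to isomorphisms. The modules $A_b$ are not assumed to be irreducible here.

\begin{lemma}\label{sameA}
If $A_b\cong B_{b_1}$ over $\Vir$, then $A\cong B$ over $\K$.
\end{lemma}

\begin{proof}
Let $\phi:A_b\to B_{b_1}$ be an isomorphism. Choose $v\in A$ with $\partial v\ne0$, and put $w=\phi(v)$. If $A\not\cong B$, Lemma \ref{density} provides $x\in\K$ that fixes $v$ and $\partial v$ and kills $w$ and $\partial w$. By \eqref{hat}, $\hat x\circ v=\partial v\ne0$ and $\hat x\circ w=0$. This contradicts the injectivity of $\phi$.
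\end{proof}

\begin{lemma}\label{sameb}
Let $\phi:A_b\to A_{b_1}$ be a nonzero $\Vir$-homomorphism, where $b\ne b_1$ and $b\ne1$. Then $b=0$, $b_1=1$ and $\phi\in\C^*\partial$.
\end{lemma}

\begin{proof}
By Lemma \ref{eigen} there are $v\in A$ and a linear functional $f$ on $A$ with $f(v)=0$ and $f(\partial v)=1$. Put $w=\phi(v)$. Given $a\in A$, Lemma \ref{density} provides $x\in\K$ with $xu=f(u)a$ for $u\in\{v,\partial v,w,\partial w\}$. By \eqref{hat}, the equality $\phi(\hat x\circ v)=\hat x\circ w$ reads
$$(1-b)\phi(a)=(1-b_1)f(\partial w)\,a+b_1f(w)\,\partial a.$$
Hence $\phi=\alpha+\beta\partial$ for some $\alpha,\beta\in\C$.

The element $d_n$ acts on $A_b$ as $D_n=t^n(\partial+nb)$, and on $A_{b_1}$ as $D_n+n(b_1-b)t^n$. So $[\phi,D_n]=n(b_1-b)t^n\phi$. Since $[\partial,D_n]=nD_n$, this says that
$$\beta(\partial+nb)=(b_1-b)(\alpha+\beta\partial)\quad\text{on }A,\qquad\text{for all }n\ne0.$$
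The right side is nonzero and independent of $n$, so $\beta\ne0$ and $b=0$. As $\partial$ is not a scalar, it follows that $b_1=1$ and $\alpha=0$.
\end{proof}

Together, the last two lemmas give the second criterion.

\begin{theorem}[{\cite[Theorem 12]{LZ}}]\label{iso}
Let $A$ and $B$ be irreducible $\K$-modules and $b,b_1\in\C$. The $\Vir$-modules $A_b$ and $B_{b_1}$ are isomorphic exactly when $A\cong B$ over $\K$ and one of the following conditions is met:
\begin{enumerate}[$(i)$]
\item $b=b_1$;
\item $(b,b_1)=(1,0)$ and $\partial A=A$;
\item $(b,b_1)=(0,1)$ and $\partial B=B$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{sameA} we may take $B=A$. The case $b=b_1$ is trivial, so let $b\ne b_1$. By symmetry we may assume $b\ne1$. If $A_b\cong A_{b_1}$, then Lemma \ref{sameb} shows that $(b,b_1)=(0,1)$ and that $\partial$ is bijective, so $(iii)$ holds.

Conversely, $\partial:A_0\to A_1$ is a homomorphism, because $\partial(t^n\partial)=(\partial t^n)\partial$. If it is surjective, then $A$ is not the natural module, in which $1$ is not in the image of $\partial$. So $\partial$ is also injective, by Lemma \ref{eigen}.
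\end{proof}

\section{Examples and comparison with induced modules}

\subsection{Modules of the intermediate series}
For $\alpha\in\C$, the space $A=t^\alpha\C[t,t^{-1}]$ is an irreducible $\K$-module, and
$$d_n\circ t^{\alpha+k}=(\alpha+k+nb)\,t^{\alpha+k+n},\qquad k,n\in\Z.$$
If $\alpha\in\Z$, then $A$ is the natural module. Otherwise $\partial$ is bijective on $A$. Theorem \ref{irr} thus recovers the classical fact \cite{KR} that $A_b$ is reducible exactly when $\alpha\in\Z$ and $b\in\{0,1\}$.

\subsection{The modules $\Omega(\lambda,b)$}
For $\lambda\in\C^*$, let $\K$ act on $\Omega(\lambda)=\C[\partial]$ with $\partial$ as multiplication and $t\cdot g(\partial)=\lambda g(\partial-1)$. A submodule is a translation invariant ideal, so $\Omega(\lambda)$ is irreducible. The operator $\partial$ is injective but not surjective, and $\lambda$ is the only eigenvalue of $t$. By Theorems \ref{irr} and \ref{iso}, the modules $\Omega(\lambda,b)=\Omega(\lambda)_b$ of \cite{LZ} are irreducible exactly for $b\ne1$, and distinct pairs $(\lambda,b)$ give non-isomorphic modules.

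\subsection{Induced modules}
Lu and Zhao also showed, under torsion-freeness assumptions on $A$, that $A_b$ differs from the modules of \cite{MZ} and \cite{MW}; see \cite[Theorem 17]{LZ}. All of those modules are induced from subalgebras of $\spn\{c,d_i:i\in\Z_+\}$, so the following statement contains that result. Finite differences of the kind used in its proof are taken from \cite{LLZ1,BF}.

\begin{proposition}
Let $\mathfrak p$ be a subalgebra of $\spn\{c,d_i:i\in\Z_+\}$ and $N$ a nonzero $\mathfrak p$-module. Then $U(\Vir)\otimes_{U(\mathfrak p)}N$ is not isomorphic to $A_b$ for any $\K$-module $A$ and any $b\in\C$.
\end{proposition}

\begin{proof}
For fixed $k$, the product $d_{k-n}d_n$ acts on $A_b$ as
$$t^k\big(\partial+n+(k-n)b\big)(\partial+nb),$$
which is a polynomial of degree at most $2$ in $n$. So $A_b$ is killed by the third difference
$$\omega=d_{-1}d_{-6}-3d_{-2}d_{-5}+3d_{-3}d_{-4}-d_{-4}d_{-3}.$$
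Let $\Vir_-=\spn\{d_i:i<0\}$. By the Poincar\'e--Birkhoff--Witt theorem, $\omega$ is a nonzero element of $U(\Vir_-)$, and the induced module is a nonzero free $U(\Vir_-)$-module. Hence $\omega$ does not kill the induced module.
\end{proof}

\begin{thebibliography}{LLZ2}

\bibitem[BF]{BF} Y. Billig, V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, J. Reine Angew. Math. 720 (2016), 199--216.

\bibitem[KR]{KR} V. Kac, A. Raina, Bombay lectures on highest weight representations of infinite dimensional Lie algebras, World Scientific, 1987.

\bibitem[La]{La} S. Lang, Algebra, revised third edition, Graduate Texts in Mathematics 211, Springer, 2002.

\bibitem[LLZ1]{LLZ1} G. Liu, R. Lu, K. Zhao, A class of simple weight Virasoro modules, J. Algebra 424 (2015), 506--521.

\bibitem[LLZ2]{LLZ2} G. Liu, R. Lu, K. Zhao, Irreducible Witt modules from Weyl modules and $\mathfrak{gl}_n$-modules, J. Algebra 511 (2018), 164--181; arXiv:1612.00315.

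\bibitem[LZ]{LZ} R. Lu, K. Zhao, Irreducible Virasoro modules from irreducible Weyl modules, J. Algebra 414 (2014), 271--287.

\bibitem[Mt]{Mt} O. Mathieu, Classification of Harish-Chandra modules over the Virasoro Lie algebra, Invent. Math. 107 (1992), 225--234.

\bibitem[MW]{MW} V. Mazorchuk, E. Wiesner, Simple Virasoro modules induced from codimension one subalgebras of the positive part, Proc. Amer. Math. Soc. 142 (2014), 3695--3703.

\bibitem[MZ]{MZ} V. Mazorchuk, K. Zhao, Simple Virasoro modules which are locally finite over a positive part, Selecta Math. (N.S.) 20 (2014), 839--854.

\bibitem[OW]{OW} M. Ondrus, E. Wiesner, Whittaker modules for the Virasoro algebra, J. Algebra Appl. 8 (2009), 363--377.

\bibitem[TZ]{TZ} H. Tan, K. Zhao, Irreducible modules over Witt algebras $\mathcal W_n$ and over $\mathfrak{sl}_{n+1}(\C)$, Algebr. Represent. Theory 21 (2018), 787--806; arXiv:1312.5539.

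\end{thebibliography}

\end{document}
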